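\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Hsf}{\mathsf H}
\newcommand{\Hhat}{\widehat{\mathsf H}}
\newcommand{\Gh}{\widehat G}
\newcommand{\Kh}{\widehat K}
\newcommand{\Uh}{\widehat U}
\DeclareMathOperator{\tow}{tow}
\DeclareMathOperator{\Tr}{Tr}

\title{Hypergraph expanders of all uniformities\\ from solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Expanding Cayley hypergraphs on abelian groups have at least logarithmic degree, while the known examples of bounded degree come from linear groups. We determine how much non-commutativity is needed. For all $r\geq3$ and $\lambda>0$, we construct $r$-uniform Cayley hypergraphs of bounded degree, all of whose links are two-sided $\lambda$-expanders, on $2$-groups $\Gamma$ of derived length at most $\log^*|\Gamma|+3$. This is best possible up to the additive constant. For fixed derived length $\ell\geq6$, we obtain degree $\log^{(\ell-5)}|\Gamma|$, against a lower bound of order $\log^{(\ell)}|\Gamma|$.
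\end{abstract}

\section{Introduction}
\label{sec:intro}

The structure of a group limits how sparse its expanding Cayley graphs can be. Every finite group $\Gamma$ has one of degree $O(\log|\Gamma|)$, by the Alon--Roichman theorem~\cite{AR94}, and for abelian groups nothing smaller is possible. Lubotzky and Weiss~\cite{LW93} showed that groups of bounded derived length never give expanders of bounded degree. Quantitatively, derived length $\ell$ forces the degree to be at least of order $\log^{(\ell)}|\Gamma|$, the $\ell$-fold iterated logarithm. Meshulam and Wigderson~\cite{MW04}, building on~\cite{ALW01}, came close to this bound with iterated semidirect products. Towers of $2$-groups that grow exponentially at each step have also been used recently to build quantum Tanner codes~\cite{Q26}.

For hypergraphs, only the two ends of this range have been explored. At one end are the Ramanujan complexes~\cite{LSV05} and the coset complexes of Kaufman and Oppenheim~\cite{KO18} (see also~\cite{OP22}), which have bounded degree and are built from matrix groups. Those closest to being solvable are defined over $\F_q[t]/(t^s)$, where the group has a subgroup of bounded index whose derived length is of order $\log\log|\Gamma|$. At the other end, Conlon~\cite{C19} and Conlon, Tidor and Zhao~\cite{CTZ20} found hypergraphs of polylogarithmic degree on $\F_2^t$ whose high-order random walks mix rapidly. Their argument relies on commutativity, and~\cite{CTZ20} ends by asking for a mechanism that works over non-abelian groups.

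We will work with a stronger notion of expansion than theirs, so let us set up some terminology. A \emph{$k$-edge} of an $r$-uniform hypergraph $H$ is a $k$-element subset of one of its edges. The \emph{degree} of $H$ is the largest number of $r$-edges through a vertex. We call $H$ \emph{regular} if, for each $k$, all $k$-edges lie in equally many $r$-edges. For a $k$-edge $\sigma$ with $0\leq k\leq r-2$, the \emph{link} $H_\sigma$ is the graph on the vertices $v\notin\sigma$ for which $\sigma\cup\{v\}$ is a $(k+1)$-edge, where the weight of a pair $uv$ is the number of $r$-edges containing $\sigma\cup\{u,v\}$. We say that $H$ is a \emph{$\lambda$-local spectral expander} if the random walk on every link, including $H_\emptyset$, has norm at most $\lambda$ on functions of mean zero. For small $\lambda$, this implies that all of the high-order walks studied in~\cite{CTZ20} mix rapidly~\cite{KO20}. Finally, a \emph{Cayley hypergraph} on $\Gamma$ is a non-empty hypergraph with vertex set $\Gamma$ that is invariant under left multiplication.

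The hypergraphs of~\cite{C19, CTZ20} are not local spectral expanders for small $\lambda$, and on abelian groups this property has proved hard to obtain. Following work of Golowich~\cite{G23}, Dikstein, Liu and Wigderson~\cite{DLW24} achieved it in every uniformity with weighted complexes on $\F_2^t$ of degree $2^{t^\epsilon}$. Mao~\cite{M26} recently reached degree polynomial in $t$ for $r=3$. As far as we know, no family of groups of bounded derived length was known to do better than this.

Our results determine the trade-off between degree and derived length up to an additive constant in the latter. Write $\tow_0(x)=x$ and $\tow_{j+1}(x)=2^{\tow_j(x)}$, let $\log^{(j)}$ be the inverse of $\tow_j$ and let $\log^*N$ be the least $j$ with $\tow_j(1)\geq N$.

\begin{thm}\label{thm:main}
For $r\geq3$ and $\lambda>0$, there exists $D=D(r,\lambda)$ with the following property. For every $\ell\geq4$, there is a finite $2$-group $\Gamma$ of derived length at most $\ell$ and order at least $\tow_{\ell-3}(1)$ which carries a regular $r$-uniform Cayley hypergraph of degree at most $D$ that is a $\lambda$-local spectral expander. In particular, the derived length of $\Gamma$ is at most $\log^*|\Gamma|+3$.
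\end{thm}

When the derived length is fixed, the degree can be an iterated logarithm, and the number of iterations does not depend on $r$ or $\lambda$.

\begin{thm}\label{thm:fixed}
For $r\geq3$, $\lambda>0$ and $\ell\geq6$, there are arbitrarily large finite $2$-groups $\Gamma$ of derived length at most $\ell$ which carry a regular $r$-uniform Cayley hypergraph of degree at most $\log^{(\ell-5)}|\Gamma|$ that is a $\lambda$-local spectral expander.
\end{thm}

Thus derived length six already gives logarithmic degree in every uniformity. The matching lower bound is the argument of~\cite{LW93, MW04}, which we include in order to have explicit constants.

\begin{prop}\label{prop:lower}
If a finite group $\Gamma$ of derived length at most $\ell$ carries an $r$-uniform Cayley hypergraph of degree $D$ that is a $\frac12$-local spectral expander, then $|\Gamma|\leq\tow_\ell(8rD)$.
\end{prop}

So the derived length in Theorem~\ref{thm:main} cannot be less than $\log^*|\Gamma|-\log^*(8rD)$, and the degree in Theorem~\ref{thm:fixed} cannot be less than $\log^{(\ell)}|\Gamma|/8r$. We stress that our method does not reach derived length one. It does not settle the question from~\cite{DLW24, M26} of whether $\F_2^t$ itself carries local spectral expanders of degree polynomial in $t$ in every uniformity.

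\subsection{The construction}
\label{ssec:const}

Fix $r\geq3$ and $\lambda>0$. Let $n$ be the least power of $2$ with $n\geq r+1/\lambda$ and let $\F$ be the field with $q=8n^2$ elements. There are three further parameters: $m\geq2$, the size of the seed; $L\geq2$, the number of levels; and $\kappa$, the length of the cycle, with $3\leq\kappa\leq n$. We call the elements of $[n]$ \emph{colours} and the colours $\kappa+1,\ldots,n$ \emph{guards}. Theorem~\ref{thm:main} uses $\kappa=n$, so the guards may be ignored until Section~\ref{sec:fixed}.

A \emph{state} assigns values to the following \emph{registers}: counters $\zeta_1,\ldots,\zeta_n\in\F$ and matrices $Z_1\in T_1,\ldots,Z_L\in T_L$, where the spaces $T_s$ will be defined in a moment. The counter $\zeta_c$ has colour $c$, while $Z_s$ has the colour $c\in[\kappa]$ with $c\equiv s\pmod\kappa$. We write $X$ for the set of states and $x=(\zeta_{\kappa+1},\ldots,\zeta_n)$ for the vector of guard counters. Define column vectors of length $M=2^{n-\kappa}$ by
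\[w(x)=\bigotimes_{j>\kappa}(1,x_j),\qquad w'(x)=\bigotimes_{j>\kappa}(x_j,1),\]
with $w=w'=1$ if $\kappa=n$. Then
\begin{equation}\label{eq:guard}
w'(x)^Tw(y)=\prod_{j>\kappa}(x_j+y_j).
\end{equation}

Let $T_1$ be the space of $m\times M$ matrices over $\F$ and put $\phi_1=Z_1w(x)\in\F^m$. For $s\geq2$, define recursively
\begin{align*}
T_s&=\text{the span of all values of the square matrix }\phi_{s-1}\phi_{s-1}^T,\\
\phi_s&=\text{the column vector of all non-empty minors of }Z_s\in T_s.
\end{align*}
We use two kinds of \emph{moves}, each a permutation of $X$.
\begin{itemize}
\item For $c\in[n]$ and $a\in\F$, the move $u_c(a)$ adds $a$ to $\zeta_c$ and adds $a\,\phi_{s-1}\phi_{s-1}^T$ to every $Z_s$ of colour $c$ with $s\geq2$.
\item For $b\in\F^m$, the move $t(b)$ adds $b\,w'(x)^T$ to $Z_1$.
\end{itemize}
Put $U_1=\{u_1(a)t(b):a\in\F,\ b\in\F^m\}$ and $U_c=\{u_c(a):a\in\F\}$ for $c\neq1$. An element of $U_c$ changes only registers of colour $c$, by an amount that depends on the colours that $c$ \emph{reads}. Here each $c\in[\kappa]$ reads $c-1\pmod\kappa$, the colours $1$ and $2$ also read the guards, and the guards read nothing. No colour reads itself, so each $U_c$ is a group, which we identify with its $\F$-vector space of parameters. Since $\kappa\geq3$, no two colours read each other.

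Take one copy $X^I$ of $X$ for each $I\subseteq[n]$. Let $U_c$ act on $X^I$ as above if $c\in I$ and trivially otherwise. We define $G$ to be the group of permutations of $\bigsqcup_IX^I$ generated by $U_1,\ldots,U_n$, and we write
\[G_J=\langle U_c:c\in J\rangle,\qquad K_c=G_{[n]\setminus\{c\}}.\]
To make the colours symmetric, we use the product construction of Friedgut and Iluz~\cite{FI20}. With all products taken over the permutations $\pi$ of $[n]$, set
\[\Gh=\prod_\pi G,\qquad\Uh_c=\prod_\pi U_{\pi(c)},\qquad\Gh_J=\prod_\pi G_{\pi(J)},\qquad\Kh_c=\Gh_{[n]\setminus\{c\}}.\]
Let $\Hhat$ be the $n$-uniform hypergraph on $\Gh\times[n]$ in which $\{(g_1,1),\ldots,(g_n,n)\}$ is an edge if and only if
\[g_1\Kh_1\cap\cdots\cap g_n\Kh_n\neq\emptyset.\]
Our hypergraph $\Hsf=\Hsf_{m,L,\kappa}$ consists of the $r$-edges of $\Hhat$.

It remains to name the group. Let $\tau$ be the cyclic shift $c\mapsto c+1$ of $[n]$ and define an automorphism $\theta$ of $\Gh$ of order $n$ by $(\theta g)_\pi=g_{\pi\tau}$. Then $\theta(\Kh_c)=\Kh_{\tau(c)}$, so the maps $(g,c)\mapsto(h\theta^j(g),\tau^j(c))$ preserve $\Hhat$. They form a simply transitive action of
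\[\Gamma=\Gh\rtimes\langle\theta\rangle\]
on the vertices. Hence $\Hsf$ is a Cayley hypergraph on $\Gamma$.

\subsection{Proof techniques}
\label{ssec:examp}

The mechanism is easiest to see with $m=2$, no guards and just three colours. Ignoring the counters, the moves of the three colours are then
\[\begin{array}{llll}
\text{colour }1:&Z_1\mapsto Z_1+b,&Z_4\mapsto Z_4+a\,\phi_3\phi_3^T,&\ldots\\
\text{colour }2:&Z_2\mapsto Z_2+a\,\phi_1\phi_1^T,&Z_5\mapsto Z_5+a\,\phi_4\phi_4^T,&\ldots\\
\text{colour }3:&Z_3\mapsto Z_3+a\,\phi_2\phi_2^T,&Z_6\mapsto Z_6+a\,\phi_5\phi_5^T,&\ldots
\end{array}\]
Each level is translated by a function of the level before it, so each level adds at most one to the derived length. Deleting a colour freezes every third level and cuts the chain into short pieces. This is why the degree does not depend on $L$.

Two requirements now pull in opposite directions. For the group to be large, the dimension of $T_s$ must grow exponentially from one level to the next. For the links to expand, $\phi_s$ must vary as a polynomial of degree much less than $q$ along each move. Minors achieve both. A matrix has exponentially many of them, but each is an affine function of $a$ when the matrix changes by $a$ times a matrix of rank one. Since the increment $\phi_s\phi_s^T$ passed to the next level again has rank one, the step can be repeated indefinitely without the degree increasing. We must also check that the moves really reach all of $X$, which is done by a differencing argument.

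Several of the ingredients are borrowed. The cyclic arrangement of subgroups follows Kaufman and Oppenheim~\cite{KO18} and the tame automorphism groups of Caprace and Kassabov~\cite{CK23}. Bounding the angle between two subgroups through the characters of an abelian normal subgroup is a standard device in that setting (see~\cite{CK23, EJ10}). Mao~\cite{M26} used the fact that minors are affine in rank-one directions in his $3$-uniform construction. What we add is the recursion that feeds the minors back in as the next rank-one direction, together with the guards, which make the loss in Theorem~\ref{thm:fixed} an absolute constant.

\section{Proof of main theorem}
\label{sec:proof}

Unless stated otherwise, the lemmas in this section hold for all $m$, $L$ and $\kappa$.

\subsection{Growth properties}
\label{ssec:growth}

We begin by showing that the state space is large and that it forms a single orbit.

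\begin{lemma}\label{lem:size}
$|T_L|\geq\tow_{L-1}(m-1)$.
\end{lemma}

\begin{proof}
Let $d_s$ be the dimension of the span of the values of $\phi_s$, so that $d_1=m$. Equivalently, $d_s$ is the dimension of the space of functions spanned by the coordinates of $\phi_s$. We claim that
\[\dim T_{s+1}\geq d_s\qquad\text{and}\qquad d_{s+1}\geq2^{d_s}-1.\]
Let $\Phi$ be a matrix whose columns are $d=d_s$ linearly independent values of $\phi_s$ and let $\Psi$ be a left inverse of $\Phi$. For $a\in\F^d$, the matrix $Z(a)=\Phi\operatorname{diag}(a)\Phi^T$ lies in $T_{s+1}$ and satisfies $\Psi Z(a)\Psi^T=\operatorname{diag}(a)$. This gives the first inequality. By the Cauchy--Binet formula, every non-empty minor of $\operatorname{diag}(a)$ is a fixed linear combination of the non-empty minors of $Z(a)$. Among the former are the $2^d-1$ non-constant multilinear monomials in $a$, which are linearly independent as functions on $\F^d$. This gives the second inequality.

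Since $d_s\geq2$, it follows that $d_{s+1}-1\geq2^{d_s-1}$. Hence $d_s\geq\tow_{s-1}(m-1)$ and $|T_L|\geq2^{d_{L-1}}\geq\tow_{L-1}(m-1)$.
\end{proof}

\begin{lemma}\label{lem:trans}
The group generated by the moves acts transitively on $X$.
\end{lemma}

\begin{proof}
Let $X_s$ be the set of values of $(\zeta_1,\ldots,\zeta_n,Z_1,\ldots,Z_s)$ and let $Y_s$ be the set of values of $(x,Z_1,\ldots,Z_s)$. The moves act on both sets. We prove by induction on $s$ that they are transitive on $X_s$, and hence on $Y_s$.

On $X_1$, the move $u_c(a)$ changes only $\zeta_c$. By adjusting $x$, applying $t(b)$ and then restoring $x$, we can add $b\,w'(y)^T$ to $Z_1$ for any $b$ and $y$. The vectors $w'(y)$ span $\F^M$, so the action is transitive. The same argument shows that the moves other than the $u_2(a)$ are transitive on each level set of $\zeta_2$ in $X_1$.

Now suppose that the action is transitive on $X_s$ but not on $X_{s+1}$. Write $X_{s+1}=Y_s\times B$, where $B=\F^\kappa\times T_{s+1}$ holds the first $\kappa$ counters and $Z_{s+1}$. The moves commute with translations by $B$. An orbit $O$ therefore meets each fibre $\{y\}\times B$ in a coset of the proper subgroup $B_0=\{\beta\in B:O+\beta=O\}$. Choose a non-zero homomorphism $\psi\colon B\to\F_2$ that vanishes on $B_0$ and let $f(y)$ be its value on the coset above $y$. Then $\psi(\beta)+f(y)$ is an invariant function of $(y,\beta)\in X_{s+1}$. We write it as
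\[E+\psi_2(Z_{s+1}),\qquad\text{where}\qquad E=\psi_1(\zeta_1,\ldots,\zeta_\kappa)+f(y)\]
is a function on $X_s$. If $\psi_2=0$, then $E$ is a non-constant invariant function on $X_s$, which is impossible. So $\psi_2\neq0$.

Let $c$ be the colour of $Z_{s+1}$. The function $E$ is invariant under every $t(b)$ and every $u_j(a)$ with $j\neq c$, while
\begin{equation}\label{eq:exact}
E\circ u_c(a)=E+h_a,\qquad\text{where}\qquad h_a=\psi_2(a\,\phi_s\phi_s^T).
\end{equation}
By the definition of $T_{s+1}$, the functions $h_a$ are not all zero. However, they all vanish when $Z_s=0$.

If $s=1$, then $c=2$ and $E$ is a function of $\zeta_2$ alone, by the observation above. Then (\ref{eq:exact}) shows that $h_a$ does not depend on $Z_1$, so it is zero. This is a contradiction.

If $s\geq2$, then $h_a$ is a function of $Z_s$ alone. For $W\in T_s$, let $\Delta_W$ be the operator that takes a function to its difference along the translation $Z_s\mapsto Z_s+W$. These operators commute with the moves on $X_s$, since none of those moves depends on $Z_s$. As $T_s$ is a finite elementary abelian $2$-group, every sufficiently long product of them annihilates all $\F_2$-valued functions. Let $\Delta$ be a longest product for which the functions $\Delta h_a$ are not all zero. By maximality, each $\Delta h_a$ is a constant $\eta(a)$, and $\eta\colon\F\to\F_2$ is a non-zero homomorphism. The product $\Delta$ is not empty, because some $h_a$ is non-constant. Consequently $\Delta E$ does not depend on $\zeta_c$. Applying $\Delta$ to (\ref{eq:exact}), we see that $\Delta E+\eta(\zeta_c)$ is a non-constant invariant function on $X_s$, which is again a contradiction.
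\end{proof}

Call a normal series \emph{elementary} if all of its factors are elementary abelian $2$-groups.

\begin{lemma}\label{lem:group}
The group $G$ has an elementary series of length $L+1$. The group $\Gamma$ is a $2$-group of derived length at most $L+2$ and order at least $\tow_{L-1}(m-1)$.
\end{lemma}

\begin{proof}
Divide the registers into the $L+1$ blocks $(\zeta_1,\ldots,\zeta_n),Z_1,\ldots,Z_L$. On each copy of $X$, an element of $G$ adds to each block a function of the earlier blocks. The subgroups that fix the first $j$ blocks in every copy therefore form an elementary series. Since $\Gamma$ is an extension of a power of $G$ by a cyclic group of order $n$, it is a $2$-group of derived length at most $L+2$. Finally, $|\Gamma|\geq|G|\geq|X|\geq|T_L|$ by Lemma~\ref{lem:trans}, and we may apply Lemma~\ref{lem:size}.
\end{proof}

\subsection{Degree properties}
\label{ssec:degree}

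The purpose of the copies $X^I$ is to ensure the following intersection property.

\begin{lemma}\label{lem:int}
For all $I,J\subseteq[n]$, we have $G_I\cap G_J=G_{I\cap J}$ and $\Gh_I\cap\Gh_J=\Gh_{I\cap J}$.
\end{lemma}

\begin{proof}
Given a word in the elements of $U_1,\ldots,U_n$, delete all letters whose colour is not in $I$. The new word acts on each copy $X^{I'}$ as the old word acts on $X^{I\cap I'}$. Deletion therefore defines an endomorphism $\rho_I$ of $G$. It fixes $G_I$ pointwise and maps $G_J$ into $G_{I\cap J}$. If $g\in G_I\cap G_J$, then $g=\rho_I(g)\in G_{I\cap J}$. The statement for $\Gh$ follows coordinatewise.
\end{proof}

In particular, $\bigcap_c\Kh_c$ is trivial, so the cosets belonging to an edge of $\Hhat$ have exactly one common element $g$. More generally, let $\sigma=\{(g_c,c):c\in F\}$ be a $k$-edge of $\Hhat$ and put $J=[n]\setminus F$. Then $\bigcap_{c\in F}g_c\Kh_c$ is a coset $h\Gh_J$, and a uniformly random $n$-edge containing $\sigma$ can be sampled as follows:
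\begin{equation}\label{eq:sample}
\parbox{0.85\textwidth}{choose $g\in h\Gh_J$ uniformly, and then choose $g_c\in g\Kh_c$ uniformly and independently for each $c\in J$.}
\end{equation}

\begin{lemma}\label{lem:regular}
The hypergraphs $\Hhat$ and $\Hsf$ are regular, and the degree of $\Hsf$ is at most $2^n\max_c|K_c|^{n\cdot n!}$.
\end{lemma}

\begin{proof}
The order of $\Gh_J$ depends only on $|J|$. By (\ref{eq:sample}), every $k$-edge thus lies in the same number $N_k=|\Gh_J||\Kh_1|^{n-k}$ of $n$-edges. For $k\leq r$, it then lies in exactly $\binom{n-k}{r-k}N_k/N_r$ of the $r$-edges. The bound follows from $N_1=|\Kh_1|^n$ and $|\Kh_1|\leq\max_c|K_c|^{n!}$.
\end{proof}

To bound $|K_c|$, we use a simple fact.

\begin{lemma}\label{lem:schreier}
The order of a group with $g$ generators and an elementary series of length $h$ is bounded by a function of $g$ and $h$.
\end{lemma}

\begin{proof}
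By Schreier's lemma, a term of the series of index $N$ has at most $gN$ generators. The next term therefore has index at most $N2^{gN}$.
\end{proof}

\begin{lemma}\label{lem:local}
If $\kappa=n$, then $|K_c|$ is bounded by a function of $n$ and $m$, independently of $L$.
\end{lemma}

\begin{proof}
This time, group the registers by colour, in the cyclic order $c,c+1,\ldots,c+n-1$. The first block is fixed by $K_c$, and each of the other colours reads only the one before it. So every element of $K_c$ adds to each block a function of the earlier blocks, and $K_c$ has an elementary series of length $n-1$. It has at most $(n+m)\log_2q$ generators, so Lemma~\ref{lem:schreier} applies.
\end{proof}

\subsection{Spectral properties}
\label{ssec:spectral}

For distinct colours $i$ and $j$, write $G_{ij}$ for $G_{\{i,j\}}$. For a subgroup $W\leq G_{ij}$, let $P_W$ be the orthogonal projection of $\ell^2(G_{ij})$ onto the functions invariant under right multiplication by $W$. Set $\epsilon=\sqrt{2/q}=1/(2n)$.

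\begin{lemma}\label{lem:angle}
For $i\neq j$, the operator $P_{U_j}P_{U_i}$ has norm at most $\epsilon$ on the functions of mean zero.
\end{lemma}

\begin{proof}
Taking adjoints if necessary, we may assume that $i$ does not read $j$. Write $U=U_i$ and $V=U_j$. Let $\mathcal A$ be the set of permutations that, on each copy of $X$, add to the registers of colour $j$ some function of the other registers. This is an $\F$-vector space, with composition as its addition.

For $u\in U$ and $v\in V$, consider the conjugate $v^u$ obtained by applying $u$, then $v$ and then $u^{-1}$. Since $i$ does not read $j$, the last step exactly undoes the first. Thus $v^u\in\mathcal A$, and $v^u$ adds the increment of $v$ evaluated at the state reached by $u$. The map $v\mapsto v^u$ is $\F$-linear.

We claim that $u\mapsto v^u$ is a polynomial map of degree at most $2$ from $U$ to $\mathcal A$. The increments of $v$ are constants or have the form $b\,w'(x)^T$ or $a\,\phi_s\phi_s^T$. It is therefore enough to check that, for a fixed initial state, the values of $w'(x)$ and $\phi_s$ after applying $u$ are affine in the parameters of $u$. If $i$ is a guard, then only $\zeta_i$ changes, and both $w(x)$ and $w'(x)$ are affine in $\zeta_i$. Otherwise $x$ is unchanged. In this case, $\phi_1$ is linear in $Z_1$, which changes by a linear function of $u$. For $s\geq2$, the matrix $Z_s$ is either unchanged or changes by a parameter of $u$ times the fixed matrix $\phi_{s-1}\phi_{s-1}^T$. This matrix has rank at most one, so every minor of $Z_s$ is affine in that parameter. This proves the claim.

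Let $A\leq\mathcal A$ be the sum of the subspaces $V^u$. It is an abelian normal subgroup of $G_{ij}$ and $G_{ij}=AU$. A non-trivial character of $A$ has the form $\chi=(-1)^{\Tr\circ\xi}$ for a non-zero $\F$-linear functional $\xi$, and $\chi$ is trivial on $V^u$ if and only if $\xi$ vanishes there. For some $v\in V$, the polynomial $u\mapsto\xi(v^u)$ is non-zero. By the claim and the Schwartz--Zippel lemma, $\chi$ is then trivial on $V^u$ for at most a $2/q$ fraction of all $u\in U$.

The operator $Q=\E_{u\in U}P_{V^u}$ acts on the $\chi$-isotypic component for $A$ as multiplication by this fraction. Hence $\|Q-P_A\|\leq2/q$. Moreover, $P_UP_VP_U=P_UQP_U$, and $P_UP_AP_U$ is the projection onto the constants. For $f$ of mean zero, it follows that
\[\|P_VP_Uf\|^2=\langle P_U(Q-P_A)P_Uf,f\rangle\leq\frac2q\|f\|^2.\qedhere\]
\end{proof}

We pass from pairs of colours to all links by Oppenheim's trickling-down theorem~\cite{O18}, in the following form. Suppose that all links of an $n$-uniform hypergraph are connected and that the walk on the link of each $(n-2)$-edge has second largest eigenvalue at most $\epsilon<1/(n-1)$. Then the walk on every link has second largest eigenvalue at most $\epsilon/(1-(n-2)\epsilon)$.

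\begin{lemma}\label{lem:expander}
The hypergraph $\Hsf$ is a $\lambda$-local spectral expander.
\end{lemma}

\begin{proof}
Let $\sigma$ be a $k$-edge of $\Hhat$ with $k\leq n-2$ and let $J$ be the set of colours that it misses. We use the description (\ref{eq:sample}) of the $n$-edges containing $\sigma$.

First, $\Hhat_\sigma$ is connected. With $g$ fixed, the vertices $(g_c,c)$ for $c\in J$ can be changed one at a time. We can also multiply $g$ on the right by an element of $\Uh_c$, for any $c\in J$, while changing only the vertex of colour $c$. These subgroups generate $\Gh_J$. Since $|J|\geq2$, consecutive $n$-edges in this process always share a vertex of the link.

Next, suppose that $J=\{i,j\}$, so that the link is bipartite. Let $f_i$ and $f_j$ be functions of mean zero and variance one on its two sides, and put $F_c(g)=\E[f_c(g_c)\mid g]$. We regard $F_i$ and $F_j$ as functions on $\Gh_J$. They have mean zero and variance at most one, and
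\[\E f_i(g_i)f_j(g_j)=\E F_i(g)F_j(g).\]
Furthermore, $F_i$ is right-invariant under $\Uh_j\leq\Kh_i$ and $F_j$ is right-invariant under $\Uh_i$. The correlation is therefore at most the norm of $P_{\Uh_j}P_{\Uh_i}$ on the functions of mean zero. This operator is the tensor product over $\pi$ of the operators $P_{U_{\pi(j)}}P_{U_{\pi(i)}}$. Each factor fixes the constants, preserves their orthogonal complement and, by Lemma~\ref{lem:angle}, has norm at most $\epsilon$ there. The same is then true of the product. So the link has second largest eigenvalue at most $\epsilon$, and the trickling-down theorem bounds the second largest eigenvalue of every link of $\Hhat$ by $2\epsilon=1/n\leq\lambda$.

Finally, suppose that $k\leq r-2$. By Lemma~\ref{lem:regular}, the links $\Hsf_\sigma$ and $\Hhat_\sigma$ are the same graph, with constant weights in both cases. If $v_1,\ldots,v_{n-k}$ are the remaining vertices of a random $n$-edge containing $\sigma$, then expanding $\E(\sum_if(v_i))^2\geq0$ shows that the walk has no eigenvalue below $-1/(n-k-1)$. Since $n-k-1\geq n-r\geq1/\lambda$, this completes the proof.
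\end{proof}

The main theorem now follows by collecting these facts.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $m=2$, $\kappa=n$ and $L=\ell-2$. By Lemma~\ref{lem:group}, $\Gamma$ is a $2$-group of derived length at most $\ell$ and order at least $\tow_{\ell-3}(1)$. By Lemmas~\ref{lem:regular} and~\ref{lem:local}, the Cayley hypergraph $\Hsf$ is regular and its degree is bounded in terms of $n$, which depends only on $r$ and $\lambda$. By Lemma~\ref{lem:expander}, it is a $\lambda$-local spectral expander.
\end{proof}

\section{Groups of bounded derived length}
\label{sec:fixed}

We now keep $L$ fixed and let $m$ grow. If we continued to take $\kappa=n$, then the growth of the seed would be exponentiated about $n$ times inside the groups $K_c$. We therefore take $\kappa=3$ and make all of the other colours guards. Deleting a guard does not cut the chain, but by (\ref{eq:guard}) it prevents the later levels from seeing any change in the seed.

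\begin{lemma}\label{lem:local-fixed}
If $\kappa=3$ and $L\geq4$, then $|K_c|\leq2^{Cm^4}$ for every $c\in[n]$, where $C=C(n,L)$.
\end{lemma}

\begin{proof}
In this proof, implied constants may depend on $n$ and $L$. Any subgroup of $G$, and any quotient of such a subgroup, has an elementary series of length $L+1$. By Lemma~\ref{lem:schreier}, it has order $O(1)$ if it is generated by the images of moves of the form $u_j(a)$. This deals with $c=1$, since $K_1$ is generated by such moves.

For $c\neq1$, we embed $K_c$ in a product $K'\times K''$. Let $K''$ be the group that $K_c$ induces on the registers $(\zeta_1,\ldots,\zeta_n,Z_1,Z_2)$ of all the copies of $X$. On each copy, an element of $K''$ adds constants to the counters, adds a function of $x$ to $Z_1$ and adds to $Z_2$ an $m\times m$ matrix whose entries are, for each $x$, polynomials of degree at most $2$ in the entries of $Z_1$. Hence $|K''|\leq2^{O(m^4)}$.

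We will define $K'$ as the group that $K_c$ induces on certain data attached to a state, again in all the copies of $X$. The data will include $Z_3,\ldots,Z_L$, so that $K_c$ embeds in $K'\times K''$. It will also be unaffected by the moves $t(b)$, so that $|K'|=O(1)$ by the first paragraph.

If $c\in\{2,3\}$, take the data to be $(Z_c,\ldots,Z_L)$. The register $Z_c$ is fixed by $K_c$ and the change in each later register is determined by the one before it. So $K_c$ acts on the data, and $t(b)$ acts trivially.

If $c$ is a guard, take the data to consist of the counters, the matrices $Z_2,\ldots,Z_L$ and the vectors
\[Z_1w(y)\qquad\text{for all }y=(y_4,\ldots,y_n)\text{ with }y_c=\zeta_c.\]
The moves $u_j(a)$ with $j\neq c$ leave $\zeta_c$ and $Z_1$ unchanged. They depend on $Z_1$ only through $\phi_1=Z_1w(x)$, which is one of the listed vectors, so they act on the data. The move $t(b)$ adds $b\,w'(x)^Tw(y)$ to $Z_1w(y)$. This vanishes by (\ref{eq:guard}), because $x_c+y_c=0$. So $t(b)$ acts trivially, as required.
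\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Take $\kappa=3$ and $L=\ell-2\geq4$. By Lemma~\ref{lem:group}, $\Gamma$ is a $2$-group of derived length at most $\ell$ and order at least $\tow_{\ell-3}(m-1)$, so
\[\log^{(\ell-5)}|\Gamma|\geq2^{2^{m-1}}.\]
By Lemmas~\ref{lem:regular} and~\ref{lem:local-fixed}, $\Hsf$ is regular and has degree $2^{O(m^4)}$, which is smaller than $2^{2^{m-1}}$ for all sufficiently large $m$. Expansion follows from Lemma~\ref{lem:expander}.
\end{proof}

\section{A lower bound}
\label{sec:lower}

The following argument uses only the link of the empty set.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
The walk on this link moves from $g$ to $gs$, where $s$ is drawn from a fixed distribution on a set $S\subseteq\Gamma$ with $|S|\leq rD$. Let $N$ be a subgroup of index $R$. We claim that
\[|N/[N,N]|\leq7^{R|S|}.\]
Fix a right transversal $\mathcal T$ for $N$ and write each $g\in\Gamma$ as $\nu(g)t$ with $\nu(g)\in N$ and $t\in\mathcal T$. Divide the unit circle into seven equal arcs. If the claim fails, then there are two distinct one-dimensional characters of $N$ whose values at $\nu(ts)$ lie in the same arc for every $t\in\mathcal T$ and $s\in S$. Their quotient $\chi$ is non-trivial, so $f=\chi\circ\nu$ has mean zero. For $g=\nu(g)t$, we have $f(gs)\overline{f(g)}=\chi(\nu(ts))$, whose real part is at least $\cos(2\pi/7)>1/2$. This contradicts the assumed expansion and proves the claim.

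Let $R_i$ be the index of the $i$-th derived subgroup and put $a=4rD$. Then $R_0=1$ and $R_{i+1}\leq R_i7^{R_i|S|}\leq2^{aR_i}$. The numbers $y_i=2aR_i$ therefore satisfy $y_{i+1}\leq2a\cdot2^{y_i/2}\leq2^{y_i}$. It follows that $|\Gamma|=R_\ell\leq\tow_\ell(2a)$.
\end{proof}

\section{Concluding remarks}

Two problems remain. The first is to close the gap between $\log^{(\ell-5)}|\Gamma|$ and $\log^{(\ell)}|\Gamma|$. For $\ell=1$, this asks for local spectral expanders of logarithmic degree on abelian groups, which would be a full analogue of the Alon--Roichman theorem for these groups and would go beyond~\cite{M26} even for $r=3$. In our construction, the vertices need the lower levels in order to specify the direction $\phi_s\phi_s^T$, and we do not know how to do without them. Metabelian groups seem a natural next case.

The second concerns topological expansion, about which we have proved nothing. By the local-to-global theorem of Evra and Kaufman~\cite{EK16}, the main task would be to show that the links are coboundary expanders with a constant that does not deteriorate as $q$ grows. This is a question about the groups $K_c$, whose size is bounded when $\kappa=n$. A positive answer would give topological expanders of bounded degree on groups whose derived length is $\log^*|\Gamma|+O(1)$.

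\end{document}
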